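\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathcal H}
\newcommand{\hdim}{\dim_{\mathcal H}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Exact}{Exact}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Between two improvements of Dirichlet's theorem]{The generalised Hausdorff measure of the set of numbers between two improvements of Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\psi)$ be the set of $\psi$-Dirichlet improvable numbers. Bos, Hussain and Simmons found the Hausdorff $f$-measure of its complement. We prove a zero-full law for the difference $D(\phi)\setminus D(\psi)$, of which their theorem is the case $\phi(t)=1/t$. It holds for every dimension function, whether or not $D(\phi)$ is Lebesgue null, under a separation condition on $\phi$ and $\psi$ that is best possible up to a constant. We also find the exact dimension function of $D(\phi)$. As a consequence, for every $f$, the $f$-measure of the set of numbers of exact Dirichlet order $\phi$ is the smaller of the $f$-measures of $D(\phi)$ and its complement.
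\end{abstract}

\maketitle

\section{Introduction}

Uniform Diophantine approximation asks how far the following statement can be sharpened for a given real number.

\begin{thm}[Dirichlet, 1842]
For every real $x$ and every $t>1$, some integers $p,q$ with $1\le q<t$ satisfy $|qx-p|\le 1/t$.
\end{thm}

For $\psi:[1,\infty)\to(0,\infty)$, let $D(\psi)$ be the set of $x\in[0,1)$ for which the inequalities $|qx-p|<\psi(t)$, $1\le q<t$ can be solved in integers for every large $t$. Put $D^c(\psi)=[0,1)\setminus D(\psi)$. We call $\psi$ \emph{admissible} if it is non-increasing while $t\psi(t)$ is non-decreasing and at most $1$. To admissible $\psi$ and $\phi$ we attach the non-decreasing functions
\[
\Psi(t)=\frac{t\psi(t)}{1-t\psi(t)},\qquad \Phi(t)=\frac{t\phi(t)}{1-t\phi(t)},
\]
with values in $(0,\infty]$.

\medskip
\noindent{\bf Notation.} A \emph{dimension function} is a continuous increasing function $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$, and $\HH^f$ is the associated Hausdorff measure. The Lebesgue measure of $A$ is $|A|$. We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

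\medskip
Kleinbock and Wadleigh \cite{KW} proved that $D^c(\psi)$ has zero or full Lebesgue measure according as $\sum_q \log\Psi(q)/(q\Psi(q))$ converges or diverges; see \cite{SY} for the extension to matrices. Hussain, Kleinbock, Wadleigh and Wang \cite{HKWW} found $\HH^f(D^c(\psi))$ for essentially sub-linear $f$. That restriction was lifted by the next theorem. We include the monotonicity of $\Psi$, as in the version proved in \cite[Theorem 2.4]{BHS}.

\begin{thm}[Bos--Hussain--Simmons \cite{BHS}]\label{BHSthm}
Let $\psi$ be admissible, with $1<\Psi(t)<\infty$ for large $t$. Suppose that $f(r)/r\to\infty$ as $r\to0$, and that $f(r)/r\lesssim f(s)/s$ for small $s<r$. Then $\HH^f(D^c(\psi))$ is zero or infinite according as
\[
\sum_{k}\ \sum_{0\le j<\log_2\Psi(2^k)}2^{2k+j}f\left(\frac{2^{-2k-j}}{\Psi(2^{k+j})}\right)
\]
converges or diverges.
\end{thm}

This leaves two questions open. How many of the numbers that fail to be $\psi$-improvable are improvable for a slightly larger function $\phi$? And how large is $D(\phi)$ when it is Lebesgue null? Subtracting two instances of Theorem \ref{BHSthm} answers the first question only if one of the two series converges, and the theorem does not address the second. We answer both.

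Throughout, $M_0$ is a large absolute constant and $\phi$ is admissible with $\Phi\ge M_0$. If $t\phi(t)\to1$, this is no restriction: it is achieved by changing $\phi$ on a bounded interval, which does not affect $D(\phi)$. Let $p_n/q_n$ be the convergents of $x$, and put
\[
S(Q)=\big|\{x\in(0,1): |q_{n-1}x-p_{n-1}|<\phi(q_n)\text{ for all $n\ge1$ with }q_n\le Q\}\big|.
\]
Thus $S(Q)$ is the proportion of numbers that pass the test defining $D(\phi)$ at every $t=q_n\le Q$. Define
\begin{equation}\label{defs}
h(r)=\frac{r}{S(r^{-1/2})},\qquad f_\phi(r)=r\inf_{0<s\le r}\frac{f(s)}{h(s)},\qquad
\gamma=\frac1{1+\Psi}-\frac1{1+\Phi},
\end{equation}
so that $\gamma(t)=t(\phi(t)-\psi(t))$. Our main result is the following.

\begin{thm}\label{main}
Let $\phi$ be as above, and let $\psi$ be admissible with $t\psi(t)<1$. Suppose that, for all large integers $q\le q'$,
\begin{equation}\label{hyp}
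\Phi(q)\ge\Psi(q)+2\qquad\text{and}\qquad \gamma(q')\lesssim\gamma(q).
\end{equation}
Let $f$ be any dimension function, and consider the series, taken over large $k$,
\begin{equation}\label{series}
\Sigma=\sum_{k}\ \sum_{0\le j\le\log_2(1+\Psi(2^k))}2^{2k+j}f_\phi\big(2^{-2k-j}\gamma(2^{k+j})\big).
\end{equation}
Then
\[
\HH^f\big(D(\phi)\setminus D(\psi)\big)=
\begin{cases}0&\text{if }\ \Sigma<\infty,\\[1ex]
\HH^f\big(D(\phi)\big)&\text{if }\ \Sigma=\infty.\end{cases}
\]
In the second case the measure is infinite, unless $\HH^f$ is a finite multiple of Lebesgue measure.
\end{thm}

For $\phi(t)=1/t$ we have $D(\phi)=[0,1)$, $S\equiv1$ and $\gamma=1/(1+\Psi)$, and \eqref{hyp} is automatic. Moreover $f_\phi\asymp f$ under the hypotheses of Theorem \ref{BHSthm}. So this case is Theorem \ref{BHSthm} with both conditions on $f$ removed.

The next theorem shows that $h$ is the exact dimension function of $D(\phi)$, and evaluates it.

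\begin{thm}\label{gauge}
Let $\phi$ be as above.
\begin{itemize}
\item[(i)] The restriction of $\HH^f$ to $D(\phi)$ is zero, non-zero and $\sigma$-finite, or not $\sigma$-finite, according as $\liminf_{r\to0}f(r)/h(r)$ is zero, positive and finite, or infinite.
\item[(ii)] For every $\epsilon>0$,
\[
\log\frac1{S(Q)}=\frac{12}{\pi^2}\int_1^Q\frac{\log\Phi(t)-1}{\Phi(t)}\,\frac{dt}t+O_\epsilon\left(1+\int_1^Q\frac{1}{\Phi(t)^{2-\epsilon}}\,\frac{dt}{t}\right).
\]
\end{itemize}
\end{thm}

Part (ii) determines $h$ up to a bounded factor when $\Phi(t)\ge(\log t)^{a}$ for some $a>1/2$. For slower growth, Theorem \ref{main} and part (i) remain exact, but (ii) gives only an asymptotic formula for $\log S$.

The separation condition in \eqref{hyp} is best possible, apart from the value of the constant.

\begin{pro}\label{sharp}
Let $\omega$ be any positive function tending to zero. Theorem \ref{main} becomes false if the constant $2$ in \eqref{hyp} is replaced by $\omega(q)$.
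\end{pro}

\subsection{Some consequences of Theorem \ref{main}}
Suppose that $t\phi(t)<1$ and $t\phi(t)\to1$. The set of numbers of \emph{exact Dirichlet order} $\phi$ is
\[
\Exact(\phi)=\left\{x\in D(\phi)\setminus\mathbb Q:\ \liminf_{n\to\infty}\frac{1-q_n|q_{n-1}x-p_{n-1}|}{1-q_n\phi(q_n)}=1\right\}.
\]
For these numbers the saving $1-t\phi(t)$ over Dirichlet's theorem is achieved, but no larger multiple of it is.

\begin{cor}\label{exact}
For such $\phi$ and every dimension function $f$,
\[
\HH^f\big(\Exact(\phi)\big)=\min\big\{\HH^f(D(\phi)),\ \HH^f(D^c(\phi))\big\}.
\]
\end{cor}

The corresponding statement in \cite{BHS} concerns Hausdorff dimension, and prescribes only the upper limit of $\log(a_na_{n+1})/\log q_n$. Here are some explicit cases of our theorems.

\begin{cor}\label{examples}\leavevmode
\begin{itemize}
\item[(i)] Let $\tau>0$, and let $\Psi(t)=t^\tau$ and $\Phi(t)=t^\tau+2$ for large $t$. Then $D(\phi)\setminus D(\psi)$ has Hausdorff dimension $1/(1+\tau)$, and infinite measure in that dimension.
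\item[(ii)] Let $\phi(t)=\frac1t\big(1-\frac1{\log t}\big)$ for large $t$. Then $D(\phi)$ and $\Exact(\phi)$ have non-zero $\sigma$-finite $\HH^f$-measure for
\[
f(r)=r\exp\left(\frac6{\pi^2}\Big(\log\log\frac1r\Big)^2-\frac{12(1+\log2)}{\pi^2}\log\log\frac1r\right).
\]
\item[(iii)] As $\delta\to0$,
\[
\hdim D\Big(\frac{1-\delta}t\Big)=1-\frac6{\pi^2}\,\delta\Big(\log\frac1\delta-1\Big)+O_\epsilon(\delta^{2-\epsilon}).
\]
\end{itemize}
\end{cor}

The closest analogues of these results concern asymptotic approximation. Sets of exact order were studied there by Beresnevich, Dickinson and Velani \cite{BDV}, Bugeaud \cite{Bu}, and Bugeaud and Moreira \cite{BM}. Baker and Ward \cite{BW} found arithmetic obstructions when the two approximating functions are very close. Simmons \cite{Si} determined the $f$-measure of the set of $\psi$-badly approximable matrices outside a critical case, which is the analogue of Theorem \ref{gauge} on a logarithmic scale. Corollary \ref{examples}(iii) parallels Hensley's formula \cite{Hen} for bounded partial quotients. The dimension of a different difference set involving $D^c(\psi)$ is computed in \cite{BBH}.

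The infimum in \eqref{defs} adapts a device of Olsen and Renfro \cite{OR}. Our covering in the convergence case follows that of \cite{BHS}. In the divergence case we work with Hausdorff content, in the spirit of \cite{Fa,He}.

\section{Continued fractions and Dirichlet improvability}

Let $T$ be the Gauss map. For an irrational $x=[a_1,a_2,\dots]$ and $n\ge1$, put
\[
\alpha_{n+1}=1/T^nx,\qquad \beta_n=q_n/q_{n-1},\qquad \theta_n=\alpha_{n+1}\beta_n.
\]
Then $a_na_{n+1}<\theta_n<4a_na_{n+1}$, and
\begin{equation}\label{theta}
q_n|q_{n-1}x-p_{n-1}|=\frac{\theta_n}{1+\theta_n},\qquad
\Big|x-\frac{p_n}{q_n}\Big|=\frac1{q_{n-1}q_n(1+\theta_n)}.
\end{equation}
For any function $\Psi$, let $D_\Psi$ be the set of irrationals with $\theta_n<\Psi(q_n)$ for all large $n$.

\begin{lem}[{\cite[Lemma 2.1]{KW}}]
If $\psi$ is admissible, then $D(\psi)$ is the union of $D_\Psi$ and the rationals in $[0,1)$.
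\end{lem}

Call an index $n\ge1$ \emph{legal} for $x$ if $\theta_n<\Phi(q_n)$. The index $0$ is always legal. By \eqref{theta}, $S(Q)$ is the measure of the set $E(Q)$ of those $x$ for which every $n$ with $q_n\le Q$ is legal. Hence \eqref{defs} and \eqref{series} make sense for any non-decreasing $\Phi$ and $\Psi$, and Theorem \ref{main} is contained in the following statement.

\begin{thm}\label{cf}
Let $\Phi:[1,\infty)\to[M_0,\infty]$ and $\Psi:[1,\infty)\to(0,\infty)$ be non-decreasing and satisfy \eqref{hyp}. Then the conclusions of Theorem \ref{main} hold with $D_\Phi$ and $D_\Psi$ in place of $D(\phi)$ and $D(\psi)$.
\end{thm}

A \emph{word} $w=(a_1,\dots,a_n)$ is a finite sequence of positive integers, possibly empty. Write $|w|=n$, $p_w=p_n$, $q_w=q_n$ and $z_w=q_{n-1}/q_n$. The \emph{parent} $w^-$ is obtained by deleting the last digit. The \emph{cylinder} $I_w$ is the open interval of numbers whose expansion begins with $w$. Rational points are disregarded in conditions on expansions. The following facts are standard; see \cite{Kh}.

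\begin{itemize}
\item[(P1)] The inverse of $T^{|w|}:I_w\to(0,1)$ has derivative of modulus $q_w^{-2}(1+z_wy)^{-2}$ at $y$. Also $q_{wv}=q_w(q_v+z_wp_v)\in[q_wq_v,2q_wq_v]$.
\item[(P2)] The cylinders with $q_w\in(R,2R]$ cover each point at most twice. An interval of length $O(R^{-2})$ meets $O(1)$ of them.
\item[(P3)] For $q\ge2$, the words with $q_w=q$ correspond to the solutions of $p_wq_{w^-}\equiv(-1)^{|w|-1}\pmod q$, one for each reduced residue and each sign. So at most two words share a pair $(q_{w^-},q_w)$. By the usual count of Farey fractions, an interval $Y\subset(0,1)$ contains $\gtrsim|Y|X^2$ cylinders with $q_w\in(X,2X]$, once $X|Y|^2$ exceeds an absolute constant.
\item[(P4)] The points whose longest prefix with denominator at most $R$ is $w$ form an interval $P_w(R)$ of length at most $1/(q_wR)$.
\end{itemize}

\subsection{Hausdorff measure}
Let $\HH^f_\rho(A)$ be the infimum of $\sum_i f(|J_i|)$ over countable covers of $A$ by open intervals $J_i$ of length at most $\rho$. Then $\HH^f(A)=\lim_{\rho\to0}\HH^f_\rho(A)$. We shall use the Hausdorff--Cantelli lemma: if $\sum_i f(|J_i|)<\infty$, then $\HH^f(\limsup J_i)=0$.

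\section{The structure of $D(\phi)$}

Put $K=M_0^{1/2}$. In this section the implied constants are absolute and do not depend on $M_0$. We shall require $M_0$ to be large at finitely many places, here and in \S\ref{div}.

For a word $u$, let $E_u$ be the set of $x\in I_u$ for which every $n\ge|u|$ is legal. Define $E_u(Q)$ in the same way, using only those $n$ with $q_n\le Q$. Then $E(Q)=E_\emptyset(Q)$ and $D_\Phi=\bigcup_{u\ne\emptyset}E_u$. Legality depends on all the digits of $x$, so we first show that its dependence on the past is weak.

\subsection{Dependence on the past}
For $y=[a_1,a_2,\dots]$ and $z\in[0,1]$, consider
\[
[a_k;a_{k-1},\dots,a_2,a_1+z]=\frac{q_k+zp_k}{q_{k-1}+zp_{k-1}}.
\]
This varies by at most $q_{k-1}^{-2}$ as $z$ varies. Let $\theta_k^-(y)$ and $\theta_k^+(y)$ be its minimum and maximum, multiplied by $\alpha_{k+1}(y)$. If $x\in I_w$, $n=|w|$ and $y=T^nx$, then
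\begin{equation}\label{shift}
\theta_k^-(y)\le\theta^-_{n+k}(x)\le\theta_{n+k}(x)\le\theta_k^+(y),\qquad q_wq_k(y)\le q_{n+k}(x)\le2q_wq_k(y).
\end{equation}
Fix $Q\ge1$. Let $\Phi_Q$ equal $\Phi$ on $[1,Q]$ and $\infty$ beyond $Q$. For $R\ge1$ put
\begin{align*}
A(R)&=\{y:\theta_k^-(y)<\Phi_Q(Rq_k(y))\text{ for all }k\ge1\},\\
A'(R)&=\{y:a_1(y)\le K,\ \ \theta_k^+(y)<\Phi_Q(Rq_k(y))\text{ for all }k\ge1\}.
\end{align*}
Both sets grow with $R$. Write $\sigma(R)=\sigma_Q(R)=|A(R)|$.

\begin{lem}\label{past}
There is an absolute constant $C_0$ such that, for all $R,X\ge1$,
\begin{itemize}
\item[(i)] $\sigma(XR)\le C_0\sigma(R)$ if $X\le\Phi(R)^{1/4}$;
\item[(ii)] $\sigma(XR)\le C_0X^{1/10}\sigma(R)$;
\item[(iii)] $|A'(R)|\ge\frac12\sigma(R)$.
\end{itemize}
\end{lem}

\begin{proof}
All three statements are clear for $R>Q$. We assume them for $R>R_*$ and prove them, in order, for $R>R_*/2$.

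(i) We may take $X\ge2$. Let $X<q_v\le2X$ and $x\in I_v$, and suppose that $T^{|v|}x\in A'(XR)$. For $k\le|v|$ we have $\theta_k(x)<8XK<\Phi(R)$. Together with \eqref{shift} this gives $x\in A(R)$. Summing over $v$ and using (iii) at $XR$, we get $\sigma(R)\gtrsim|A'(XR)|\ge\frac12\sigma(XR)$.

(ii) Iterate (i) with $X=M_0^{1/4}\ge C_0^{10}$.

(iii) By \eqref{shift} and (ii), every word $v$ satisfies
\[
|A(R)\cap I_v|\le q_v^{-2}\sigma(2Rq_v)\lesssim|I_v|\,q_v^{1/10}\sigma(R).
\]
Let $J\subset(0,1)$ be an interval of length $r$. For each point of $J$ take its shortest prefix $v$ with $q_v>1/r$. The resulting cylinders are disjoint and have total length at most $3r$. By (P3), those with $rq_v\in(2^i,2^{i+1}]$ have total length $O(2^{-i})$. Hence
\begin{equation}\label{holder}
|A(R)\cap J|\lesssim\sigma(R)\sum_{i\ge0}\min(r,2^{-i})(2^i/r)^{1/10}\lesssim r^{4/5}\sigma(R).
\end{equation}
A point of $A(R)\setminus A'(R)$ either lies in $(0,1/K)$, or has a prefix $v$ of length $k\ge1$ with $\theta_k^-<\Phi_Q(Rq_v)\le\theta_k^+$. For given $v$, the second condition defines an interval of length at most $(q_{v^-}q_v)^{-2}/M_0$. By \eqref{holder} and (P3),
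\[
|A(R)\setminus A'(R)|\lesssim\Big(K^{-4/5}+M_0^{-4/5}\sum_{q,q'\ge1}(qq')^{-8/5}\Big)\sigma(R).
\]
This proves (iii) if $M_0$ is large.
\end{proof}

Call a word \emph{tame} if it is empty or its last digit is at most $K/4$. If $w$ is tame and the next digit is at most $K$, then the index $|w|$ is legal. So \eqref{shift} and Lemma \ref{past} give
\begin{equation}\label{Ew}
|E_w(Q)|\lesssim q_w^{-2}\sigma(q_w)\ \text{ for all }w,\qquad |E_w(Q)|\asymp q_w^{-2}\sigma(q_w)\ \text{ for tame }w.
\end{equation}

\subsection{Counting cylinders}
Fix a word $u$, and let $w$ be an extension of $u$, possibly $u$ itself. We say that $w$ is \emph{live} for $u$ if, for some $x\in I_w$, all indices $|u|\le n<|w|$ are legal. We say that $w$ is \emph{good} for $u$ if this holds for every $x\in I_w$ and $w$ is tame.

Goodness is transitive, and is preserved when a digit $1$ is appended. If $w$ is good for $u$, then $\emptyset\ne E_w\subset E_u$. Put
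\[
N(R)=R^2S(R)=1/h(R^{-2}).
\]

\begin{pro}\label{count}
There is an absolute constant $B\ge2$ such that the following hold.
\begin{itemize}
\item[(a)] If $1\le R\le R'$, then $S(R)\lesssim(R'/R)^{1/10}S(R')$. If also $R'\le R\Phi(R)^{20}$, then $S(R)\lesssim S(R')$.
\item[(b)] If $R\ge q_u$, then
\[
L(R):=\sum_{w\text{ live},\ q_w\le R}\frac R{q_w}\lesssim\frac{N(R)}{N(q_u)}.
\]
\item[(c)] If $u$ is tame and $R\ge q_u$, then there are $\gtrsim N(R)/N(q_u)$ good words with $q_w\in(R,BR]$.
\end{itemize}
\end{pro}

\begin{proof}
Fix $Q$ and put $\nu(R)=R^2\sigma(q_u)/(q_u^2\sigma(R))$. Then $\nu(q_u)=1$, and Lemma \ref{past} gives
\begin{equation}\label{nu}
X^{19/10}\nu(R)\lesssim\nu(XR)\le X^2\nu(R)\qquad(X\ge1).
\end{equation}
For good $w$ we have $E_w(Q)\subset E_u(Q)$. So, by \eqref{Ew} and (P2), there are $O(\nu(R))$ good words with $q_w\in(R/2,R]$.

Let $b(R)$ be the number of words in this range that are live but not good, and let $w\ne u$ be one of them. If $w$ is not tame, its parent is live and has denominator at most $4R/K$. Otherwise some index $n$ with $|u|\le n<|w|$ is legal on only a part of $I_w$. Let $v$ be the prefix of length $n$. Then $I_w$ contains the unique point of $I_v$ at which $\theta_n=\Phi(q_v)$, so each $v$ arises from at most two words $w$. Moreover $4a_na_{n+1}\ge M_0$, whence $q_{v^-}\le4R/M_0$; and $v^-$ is live unless $v=u$. A word $v'$ has at most $R/q_{v'}$ children with denominator at most $R$. Therefore
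\begin{equation}\label{bad}
b(R)\lesssim1+KL(4R/K),
\end{equation}
where $L$ vanishes below $q_u$.

Suppose that $L\le C_1\nu$ on $[q_u,R/2]$. Summing over dyadic ranges and using \eqref{nu},
\[
L(R)\lesssim\sum_{i\ge0,\ 2^{-i}R\ge q_u}2^i\big(\nu(2^{-i}R)+KL(2^{2-i}R/K)\big)\lesssim(1+C_1K^{-9/10})\nu(R).
\]
For large $M_0$, induction now gives $L(R)\lesssim\nu(R)$ for all $R\ge q_u$.

Next let $u$ be tame and $q_u\le R\le Q$. For $x\in E_u(Q)$, the shortest prefix $w$ with $q_w>R$ is live, and $x\in E_w(Q)$. By \eqref{Ew} and Lemma \ref{past}(ii),
\[
\nu(R)\lesssim\sum_{w\text{ live},\ q_{w^-}\le R<q_w}(R/q_w)^{19/10}.
\]
Grouping by the parent, we see that the terms with $q_w>BR$ contribute $O(B^{-9/10}L(R))$. So, for a suitable absolute $B$, there are $\gtrsim\nu(R)$ live words with $q_w\in(R,BR]$. By \eqref{bad}, all but $O(1+K^{-9/10}\nu(R))$ of them are good. There is also at least one good word $u11\cdots1$ in this range. For large $M_0$, the number of good words with $q_w\in(R,BR]$ is therefore $\asymp\nu(R)$.

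This number does not depend on $Q$. Take $u=\emptyset$ and compare a general $Q\ge R$ with $Q=R$. Since $\sigma_Q(1)\asymp S(Q)$ and $\sigma_R(R)\asymp\sigma_R(2R)=1$, we obtain
\[
\sigma_Q(R)\asymp S(Q)/S(R)\qquad(1\le R\le Q).
\]
Now (a) follows from Lemma \ref{past}(ii) and from a bounded number of applications of Lemma \ref{past}(i). Also $\nu(R)\asymp N(R)/N(q_u)$ when $Q\ge R$, which gives (b) and (c).
\end{proof}

By (a) and the monotonicity of $S$,
\begin{equation}\label{hreg}
(s/r)h(r)\le h(s)\lesssim(s/r)^{19/20}h(r)\qquad(0<s\le r).
\end{equation}

\begin{lem}\label{cover}
Let $u\ne\emptyset$, let $J$ be an interval of length $r\le1$, and let $0<s\le r$. Then $E_u\cap J$ can be covered by $O(h(r)/h(s))$ intervals of length $s$.
\end{lem}

\begin{proof}
Put $R=r^{-1/2}$ and $R'=s^{-1/2}$, so that $h(r)/h(s)=N(R')/N(R)\gtrsim1$. If $q_w\le R'$, then (P4) and Proposition \ref{count}(b) show that $E_w$ is covered by $O(N(R')/N(q_w))$ intervals of length $s$. If $q_w>R'$, one interval suffices. Taking $w=u$ settles the case $q_u>R$.

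Suppose that $q_u\le R$. For $x\in E_u\cap J$, let $w$ be its shortest prefix with $q_w>R$. The index $|w|-1\ge1$ is legal, so $q_w\le R(\Phi(R)+1)$ and $S(q_w)\gtrsim S(R)$. If one of these $w$ has $q_w>R'$, then $S(R')\gtrsim S(R)$, and it is enough to cover all of $J$. Otherwise we cover each $E_w$. The cylinders $I_w$ have total length at most $3r$, so this takes $O(N(R')r/S(R))$ intervals, as required.
\end{proof}

\section{Proof of Theorem \ref{cf}}

Implied constants may now depend on $M_0$ and on the constant in \eqref{hyp}. Put
\[
\mathcal X=D_\Phi\setminus D_\Psi,\qquad g(r)=\inf_{0<s\le r}\frac{f(s)}{h(s)},\qquad F=hg,\qquad \lambda=g(0+).
\]
The function $g$ is non-increasing. It vanishes identically if $\lambda=0$, and is positive otherwise. We have $F\le f$, and $F(r)/r$ is non-increasing. Also $F(s)\lesssim F(r)$ for $s\le r$: split the infimum defining $g(r)$ at $s$, and use \eqref{hreg} and the monotonicity of $f$.

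Letting $s\to0$ suitably in Lemma \ref{cover} gives
\begin{equation}\label{upper}
\HH^f(E_u)\lesssim\lambda\,h(|I_u|)\qquad(u\ne\emptyset).
\end{equation}
If $\lambda=0$, then $\Sigma$ and $\HH^f(D_\Phi)$ both vanish. So we assume that $\lambda>0$.

With $m=k+j$, the series becomes
\[
\Sigma=\sum_m\sum_{j=0}^{j_m}t_{m,j},\qquad t_{m,j}=\gamma(2^m)\,g\big(2^{j-2m}\gamma(2^m)\big),
\]
where $j_m\le m$ is the largest $j$ such that $(m-j,j)$ occurs in \eqref{series}. The terms $t_{m,j}$ are non-increasing in $j$. By \eqref{hyp}, at large integers we have
\begin{equation}\label{gam}
\Phi^{-2}\le(2+\Psi)^{-2}\le\gamma\le(1+\Psi)^{-1}.
\end{equation}

\subsection{The convergence case}
It suffices to show that $\HH^f(\mathcal X\cap E_u)=0$ for each $u\ne\emptyset$. In this subsection constants may depend on $u$. By Lemma \ref{cover}, if $|J|\lesssim\rho$, then $E_u\cap J$ has a finite cover by intervals $J_i$ with $\sum f(|J_i|)\lesssim F(\rho)$.

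Let $x\in\mathcal X\cap E_u$. Then $\Psi(q_n)\le\theta_n<\Phi(q_n)$ for infinitely many $n$. Take a large such $n$, and let $w$ be the prefix of length $n-1$, with $2^k\le q_w<2^{k+1}$. The word $w$ is live, so there are $O(N(2^k))$ choices for it.

\emph{Case 1: $a_n\le\Psi(q_w)$.} Let $2^j\le a_n<2^{j+1}$ and $m=k+j$. Then $2^j\le\Psi(2^{k+1})$, so $j\le j_m+1$. By \eqref{theta}, the word $wa_n$ confines $x$ to an interval of length
\[
\frac{\gamma(q_n)}{q_{n-1}q_n}\lesssim\rho:=2^{-2k-j}\gamma(2^m).
\]
We have $2^m\le2^{k+1}\Phi(2^{k+1})$, and $\rho^{-1/2}\le2^m\Phi(2^m)$ by \eqref{gam}. Hence $S(\rho^{-1/2})\gtrsim S(2^k)$ by Proposition \ref{count}(a). For given $k$ and $j$, the total cost of the covers is therefore
\[
\lesssim N(2^k)\,2^jF(\rho)\lesssim t_{m,j}.
\]

\emph{Case 2: $a_n>\Psi(q_w)$.} The index $n-1$ is legal, so $\max(1,\Psi(q_w))<\alpha_n<\Phi(q_w)$. By (P1), the word $w$ confines $x$ to an interval of length at most $4\gamma(q_w)/q_w^2\lesssim4^{-k}\gamma(2^k)$. As in Case 1, the total cost for given $k$ is $O(t_{k,0})$.

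The sum of all these costs is $O(\Sigma)$, and the Hausdorff--Cantelli lemma applies.

\subsection{The divergence case}\label{div}
Fix a tame word $u\ne\emptyset$. Here `good' means good for $u$, unless stated otherwise. A word or cylinder has \emph{level} $R$ if its denominator lies in $(R,BR]$. Every good cylinder meets $E_u$. So, by Lemma \ref{cover} and (P2),
\begin{equation}\label{meets}
\text{an interval $J$ with $|J|\ge R^{-2}$ meets $O(N(R)h(|J|))$ good cylinders of level $R$.}
\end{equation}
Call an interval $V$ \emph{rich} if, for all large $R$, it contains at least $c_1N(R)h(|V|)$ good cylinders of level $R$. Here $c_1>0$ is a small constant. By Proposition \ref{count}(c), $I_u$ is rich.

\subsubsection{Windows}
Put $\Psi_1=\max(\Psi,M_0-2)$ and $\Psi_2=\min(\Phi,2\Psi_1)$. At large integers $\Psi_2\ge\Psi_1+2$. Let $v=wa$, where $w$ is good, $q_w$ is large, and
\begin{equation}\label{arange}
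4\le a\le11\Psi_1(q_w)^{1/3}-1.
\end{equation}
The \emph{window} of $v$ is the interval
\[
W_v=\{x\in I_v:\Psi_1(q_v)<\theta_{|v|}(x)<\Psi_2(q_v)\}.
\]
By \eqref{theta},
\begin{equation}\label{Wlen}
|W_v|=\frac1{q_wq_v}\left(\frac1{1+\Psi_1(q_v)}-\frac1{1+\Psi_2(q_v)}\right)\gtrsim\frac{a\,\gamma(q_v)}{q_v^2}.
\end{equation}

\begin{lem}\label{rich}
Every window is rich.
\end{lem}

\begin{proof}
Write $n=|v|$ and $\beta=q_v/q_w$, and evaluate $\Psi_1,\Psi_2$ at $q_v$. Then $4\le\beta\le11\Psi_1^{1/3}$. On $W_v$ the index $n$ is legal. So is $n-1$, because $w$ is tame and hence $\theta_{n-1}<Ka<\Phi(q_w)$.

On $W_v$, the number $\alpha_{n+1}$ ranges over $Y=(\Psi_1/\beta,\Psi_2/\beta)$, and $|Y|\ge2/\beta$. Write $\alpha_{n+1}=b+y$ with $b=a_{n+1}$. If $y\ge1/\beta$, then
\[
\theta_{n+1}=(b+1/\beta)/y\le(b+y)\beta=\theta_n,
\]
so $n+1$ is legal. Every interval of length $2/\beta$ contains an interval $b+Y'$ with $b$ an integer, $Y'\subset(1/\beta,1)$ and $|Y'|=1/(2\beta)$. Thus disjoint intervals of this kind fill a proportion $\gtrsim1$ of $Y$.

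Let $X$ be a large absolute multiple of $\beta^2$. By (P3), the cylinders $I_\xi\subset Y'$ with $q_\xi\in(X,2X]$ have total length $\gtrsim|Y'|$. For such $\xi$, the word $w'=vb\xi1$ is good, since its remaining indices have $\theta<8X<\Psi_1$ when $M_0$ is large. The cylinders $I_{w'}$ lie in $W_v$ and cover each point at most twice. Their total length is $\gtrsim|W_v|$, by (P1) and because $\Psi_2\le2\Psi_1$.

Apply Proposition \ref{count}(c) to each $w'$. For large $R$ this gives $\gtrsim N(R)|W_v|/S(q_v)$ good cylinders of level $R$ in $W_v$. Finally, $|W_v|^{-1/2}\lesssim q_v\Phi(q_v)$ by \eqref{gam} and \eqref{Wlen}. So $h(|W_v|)\lesssim|W_v|/S(q_v)$ by Proposition \ref{count}(a).
\end{proof}

The windows belonging to one parent $w$ lie close together. To compensate, we give $v=wa$ the reduced weight
\[
\mu(v)=\min\big\{F(|W_v|),\ a^{-2}F(q_v^{-2})\big\}.
\]

\begin{lem}\label{pack}
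Let $U$ be an interval of length $r$. The sum of $\mu(v)$ over all $v=wa$ with $W_v\subset U$ and $q_w\le Br^{-1/2}$ is $O(F(r))$.
\end{lem}

\begin{proof}
First consider the $v$ with $q_v^2>1/(2r)$. They satisfy $\mu(v)\lesssim a^{-2}F(r)$ and $a\gtrsim r^{-1/2}/q_w$. So each $w$ contributes $O(q_wr^{1/2}F(r))$. By (P2), each dyadic range of $q_w$ contains $O(1)$ relevant words $w$. The total is $O(F(r))$.

Each remaining $v$ has $\mu(v)\lesssim F(r)$, so it suffices to show that there are $O(1)$ of them. Let $q$ be their least denominator and $P=\Psi_1(q)$. By \eqref{gam} and \eqref{Wlen} we have $r\gtrsim(qP)^{-2}$, so $q\le q_v\lesssim qP$. Every point of $W_v$ is within $11P^{-2/3}q_v^{-2}$ of $p_v/q_v$. Distinct words $v,v'$ give distinct fractions, because their last digits exceed $1$. If $q_v\le q_{v'}$, then
\[
\frac1{q_vq_{v'}}\le r+\frac{22}{P^{2/3}q_v^2}\le\frac1{2q_vq_{v'}}+\frac{22}{P^{2/3}q_v^2}.
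\]
Hence $q_{v'}\ge P^{2/3}q_v/44\ge P^{1/2}q_v$, which leaves room for only $O(1)$ words.
\end{proof}

\subsubsection{Proof of the divergence case}
Let $(J_i)$ be a cover of $\mathcal X\cap E_u$ by open intervals of length at most $\rho\le1$, with $\sum f(|J_i|)<\infty$. Then $\sum F(|J_i|)$ and $\sum h(|J_i|)$ are finite. For an interval $V$, put
\[
\cost(V)=\sum_ih(|J_i\cap V|),
\]
where $h(0)=0$. Call $V$ \emph{$\eta$-cheap} if $\cost(V)\le\eta\,h(|V|)$.

\begin{claim}\label{A}
There is a constant $\eta_0\in(0,1)$ such that every rich $\eta_0$-cheap interval $V$ contains, for each $\eta>0$, an $\eta$-cheap good cylinder.
\end{claim}

\begin{proof}
Let $R$ be large. By \eqref{meets}, if $\eta_0$ is small, at least $\frac12c_1N(R)h(|V|)$ good cylinders of level $R$ in $V$ meet no piece $J_i\cap V$ of length at least $R^{-2}$. Each shorter piece meets $O(1)$ of these cylinders. So the sum of their costs is bounded by a multiple of a tail of the convergent series $\cost(V)$, and tends to zero as $R\to\infty$. One of them therefore has cost $o(1/N(R))$, and $1/N(R)\asymp h(|I_w|)$ for $w$ of level $R$.
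\end{proof}

\begin{claim}\label{B}
There is a constant $\eta_1\in(0,1)$ such that every $\eta_1$-cheap good cylinder $I_{u'}$ contains an $\eta_0$-cheap window $W_{wa}$, with $w$ an extension of $u'$.
\end{claim}

\begin{proof}
We may replace each $J_i$ by $J_i\cap I_{u'}$. Consider the windows $W_{wa}$ with $w$ good for $u'$, and suppose that none is $\eta_0$-cheap.

A window $W$ that meets some $J_i$ with $|J_i|\ge|W|$ lies in $3J_i$. Any other window satisfies
\[
h(|W|)\lesssim\sum_{J_i\subset3W,\ |J_i|<|W|}h(|J_i|).
\]
Since $g$ is non-increasing, the same inequality holds for $F$. By the $5r$-covering lemma, we can choose some of these other windows so that the intervals $3W$ are disjoint, while each of the other windows lies in one of the intervals $15W$. Let $(U_l)$ consist of these intervals $15W$ and all the intervals $3J_i$. Then every window under consideration lies in some $U_l$, and
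\[
\sum_lF(|U_l|)<\infty,\qquad \sum_lh(|U_l|)\lesssim\eta_1h(|I_{u'}|).
\]

Let $R\ge q_{u'}$. Call a word $w$ of level $R$ \emph{free} at that level if it is good for $u'$ and $I_w$ meets no $U_l$ of length at least $R^{-2}$. If $\eta_1$ is small, Proposition \ref{count}(c) and \eqref{meets} give $\gtrsim N(R)h(|I_{u'}|)$ free words at level $R$. If $w$ is free and $W_{wa}\subset U_l$, then $q_w\le B|U_l|^{-1/2}$. By Lemma \ref{pack},
\begin{equation}\label{finite}
\sum_{w\text{ free at some level}}\ \sum_a\mu(wa)\lesssim\sum_lF(|U_l|)<\infty.
\end{equation}

We now bound the left side from below. Let $m$ be large and $0\le3j\le j_m$, and put $R=2^{m-j}/(8B)$. Take $v=wa$ with $w$ free at level $R$ and $2^{j+2}\le a<2^{j+3}$. Then $2^m\lesssim q_v\le2^m$. We have $8^j\le1+\Psi(2^{m-3j})$, and either $q_w\ge2^{m-3j}$ or $4^j<8B$. In both cases $8^j\le2\Psi_1(q_w)$, provided $M_0$ is large. So \eqref{arange} holds.

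Put $s=8^j4^{-m}\gamma(2^m)$. Then $s\le4^{-m}$ by \eqref{gam}, and $|W_v|\gtrsim4^{-j}s$ by \eqref{Wlen}. Hence
\[
\mu(v)\gtrsim4^{-j}F(s)\ge\frac{4^{-j}s\,g(s)}{S(R)}=\frac{2^{j-2m}\,t_{m,3j}}{S(R)}.
\]
There are $\gtrsim2^jN(R)h(|I_{u'}|)$ such words $v$, so their total weight is $\gtrsim h(|I_{u'}|)\,t_{m,3j}$. Each $v$ arises from $O(1)$ pairs $(m,j)$. As $t_{m,j}$ is non-increasing in $j$,
\[
\sum_m\sum_{3j\le j_m}t_{m,3j}\ge\tfrac13\Sigma=\infty.
\]
This contradicts \eqref{finite}.
\end{proof}

Suppose that $I_u$ is $\eta_0$-cheap. Using the two claims alternately, together with Lemma \ref{rich}, we obtain
\[
I_{u_1}\supset W_1\supset I_{u_2}\supset W_2\supset\cdots,
\]
where the $W_l$ are windows and the $I_{u_l}$ are $\eta_1$-cheap good cylinders of increasing order. These words define an irrational $x\in\mathcal X\cap E_u$. It lies in some $J_i$, which then contains $I_{u_l}$ for large $l$. This is impossible, since $\eta_1<1$.

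So $I_u$ is not $\eta_0$-cheap, and
\[
\sum_if(|J_i|)\ge g(\rho)\sum_ih(|J_i|)\gtrsim g(\rho)h(|I_u|).
\]
Letting $\rho\to0$, we conclude that
\begin{equation}\label{lower}
\HH^f(\mathcal X\cap E_u)\gtrsim\lambda\,h(|I_u|)\qquad\text{for every tame }u\ne\emptyset.
\end{equation}

Finally, let $I\subset(0,1)$ be an interval and let $R$ be large. Sum \eqref{lower} over the words $u=w1$ with $I_w\subset I$ and $q_w\in(R,2R]$. By (P2) and (P3),
\[
\HH^f(\mathcal X\cap I)\gtrsim\lambda|I|/S(R).
\]
If $\lambda=\infty$ or $S(R)\to0$, then $\HH^f(\mathcal X)=\infty$. Otherwise $0<\liminf_{r\to0}f(r)/r<\infty$, so $\HH^f$ is a positive finite multiple of Lebesgue measure. In that case $\mathcal X$ has full measure by Lebesgue's density theorem. This completes the proof of Theorem \ref{cf}.\qed

\section{Proof of Theorem \ref{gauge}}

\subsection{Proof of (i)}
Take $\Psi\equiv1$. Then $\gamma\asymp1$, so \eqref{hyp} holds, and $\Sigma=\infty$ whenever $\lambda>0$. The first two cases follow from \eqref{upper} and \eqref{lower}. By \eqref{hreg}, $\tilde h(r)=\int_0^rh(s)\,ds/s$ is a dimension function comparable to $h$. If $\lambda=\infty$, every set of $\sigma$-finite $\HH^f$-measure is $\HH^{\tilde h}$-null, whereas $\HH^{\tilde h}(D_\Phi)>0$. This proves the third case.

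\subsection{Proof of (ii)}
Put $\kappa(M)=\frac{12}{\pi^2}(\log M-1)/M$. The next lemma applies to any non-decreasing $\Phi\ge M_0$.

\begin{lem}\label{hazard}
Suppose that $\Phi=M<\infty$ on $(R,2R]$, and put $\varrho=(\log M)/M$. Then
\[
1-\frac{S(2R)}{S(R)}\lesssim\varrho+R^{-9/10}.
\]
If moreover $R\ge M^{20}$ and $\Phi=M$ on $(R/M^{20},2R]$, then
\[
1-\frac{S(2R)}{S(R)}=\kappa(M)\log2+O(\varrho^2\log M).
\]
\end{lem}

\begin{proof}
\emph{Step 1: the upper bound.} For a word $w$, the cylinders $I_{wab}$ with $q_{wa}\in(R,2R]$ and $4ab\ge M$ have total length
\[
\lesssim\frac1{q_wR}\min\Big(1,\frac R{q_wM}\Big).
\]
Summing over dyadic ranges gives the following principle.

\smallskip
$(*)$ If $w$ runs over a family with $O(cX^2)$ members in each range $q_w\in[X,2X)$, then these cylinders have total length $O(c\varrho)$.
\smallskip

Let $\mathcal U(R)$ be the family of such cylinders for which $wa$ is live for the empty word. It covers $E(R)\setminus E(2R)$. If $w\ne\emptyset$, then $a<\Phi(q_w)$, so $S(q_w)\lesssim S(R)$. By Proposition \ref{count}(b), we may then apply $(*)$ with $c=S(R)$. The word $w=\emptyset$ contributes $O(1/R)$. As $S(R)\gtrsim R^{-1/10}$, the total length of $\mathcal U(R)$ is $O((\varrho+R^{-9/10})S(R))$. This proves the first assertion.

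\emph{Step 2: reduction to a first moment.} Assume the further hypotheses, and choose $R_*=2^{-l}R$ with $M^{15}\le2^l<2M^{15}$. By Proposition \ref{count}(a) and Step 1,
\begin{equation}\label{Rstar}
S(R_*)=(1+O(\varrho\log M))S(R).
\end{equation}
Let $Z(x)$ count the $n\ge2$ with $q_n\in(R,2R]$ and $\theta_{n-1}<M\le\theta_n$. For $x\in E(R)\setminus E(2R)$, the first illegal index is counted unless it equals $1$, and that happens on a set of measure $O(1/R)$.

Suppose that $x\in E(R_*)$ and that a counted index $n$ is not the first illegal one. Since $a_n<M$, we have $q_{n-1}>R_*$, so $n-1$ is legal. The first illegal index is therefore at most $n-2$. So the prefix of $x$ of length $n-1$ extends the word of a cylinder in one of $\mathcal U(R_*),\mathcal U(2R_*),\dots,\mathcal U(R)$. These cylinders have total length $O(\varrho S(R)\log M)$. For each such word $v$, apply $(*)$ to all extensions of $v$, with $c=q_v^{-2}$. This gives
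\begin{equation}\label{moment}
S(R)-S(2R)=\int_{E(R_*)}Z+O(\varrho^2S(R)\log M).
\end{equation}

\emph{Step 3: the first moment on an interval.} We claim that, if $q_w\le R_*$ and $J\subset I_w$ is an interval, then
\begin{equation}\label{equi}
\int_JZ=\big(\kappa(M)\log2+O(\varrho/M)\big)|J|+O\big(M(q_w/R)^{1/3}q_w^{-2}\big).
\end{equation}
Let $v$ have length $n$ and last digit $a$, with $q_v\in(R,2R]$, so that $1/z_v=a+z_{v^-}$. On $I_v$, with $y=T^nx$, the index $n$ is counted exactly when $yz_v\le1/M$ and $a+y<Mz_{v^-}$. By (P1), the measure of this part of $I_v$ lies between $(1-2/M)q_v^{-2}G_1(z_v)$ and $q_v^{-2}G_0(z_v)$, where
\[
G_\iota(z)=\min\Big(1,\frac1{Mz}\Big)\,\mathbf 1\big[\lfloor1/z\rfloor+\iota\le M\{1/z\}\big].
\]
Both functions have total variation $O(M)$, and
\[
\int_0^1G_\iota=\frac1M\sum_{1\le a\le M-1}\log\frac{a+1}{a+(a+\iota)/M}+O(M^{-2})=\frac{\log M-1}M+O(\varrho/M).
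\]

Write $v=w\xi$, $X=R/q_w$ and $J'=T^{|w|}J$. Then $z_v=z_\xi+O(q_\xi^{-2})$. For $q\in(X/2,2X]$, put
\[
H_q(t)=\frac{\mathbf 1[t\in J']\ \mathbf 1[X<q(1+z_wt)\le2X]}{(1+z_wt)^2},
\]
a function of total variation $O(1)$. The cylinders at the ends of $J$ contribute $O(R^{-2})$. Apart from this error, (P1) gives
\[
\sum_{I_v\subset J,\ q_v\in(R,2R]}\frac{G_\iota(z_v)}{q_v^2}=\frac1{q_w^2}\sum_q\frac1{q^2}\sum_{q_\xi=q}H_q(p_\xi/q)\,G_\iota(z_{w\xi}).
\]
Let $\bar p$ denote the inverse of $p$ modulo $q$, and $\varphi$ Euler's function. By Weil's bound for Kloosterman sums, the $\varphi(q)$ points $(p/q,\bar p/q)$ have box discrepancy $O(q^{-1/3})$; see, for instance, \cite{Hu}. By (P3) and partial summation, the inner sum equals
\[
2\varphi(q)\Big(\int_0^1H_q\int_0^1G_\iota+O(Mq^{-1/3})\Big).
\]
Now $\sum_{X'<q\le2X'}2\varphi(q)/q^2=\frac{12}{\pi^2}\log2+O(X'^{-1/2})$, and $q_w^{-2}\int_{J'}(1+z_wt)^{-2}dt=|J|$. This proves \eqref{equi}.

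\emph{Step 4: summation.} The set $E(R_*)$ is the disjoint union of the sets $E(R_*)\cap P_w(R_*)$, over live $w$ with $q_w\le R_*$. Each of them is an interval, because $\theta_n$ is monotone on $I_w$ for $n\le|w|$. By Proposition \ref{count}, the last error terms in \eqref{equi} add up to
\[
\lesssim M\sum_{X=2^i\le2R_*}(X/R)^{1/3}S(X)\lesssim M(R_*/R)^{1/3-1/10}S(R)\lesssim M^{-2}S(R).
\]
The second assertion now follows from \eqref{Rstar}, \eqref{moment} and \eqref{equi}.
\end{proof}

To prove (ii), let $0<\epsilon<1/2$. We may assume that $\Phi$ is finite, by replacing it with $\min(\Phi,M)$ and letting $M\to\infty$. Define
\[
R_1=1,\qquad M_i=\Phi(R_i),\qquad \ell_i=\lceil M_i^{1-\epsilon}\rceil,\qquad R_{i+1}=2^{\ell_i}R_i.
\]
Let $\Phi^-=M_i$ and $\Phi^+=M_{i+1}$ on $(R_i,R_{i+1}]$, with $\Phi^\pm(1)=\Phi(1)$. The corresponding functions satisfy $S^-\le S\le S^+$.

Apply Lemma \ref{hazard} to $\Phi^\pm$ at each power of $2$, recalling that $S^\pm(2R)\gtrsim S^\pm(R)$. In a block on which $\Phi^\pm=M$, the second assertion applies at all but $O(\log M)$ of these powers. Since $M\ge M_i$, we obtain
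\[
\log\frac1{S^\pm(Q)}=\int_1^Q\kappa(\Phi^\pm(t))\frac{dt}t+O\Big(1+\sum_{R_i\le Q}\Big(\frac{\log^2M_i}{M_i}+\frac{\ell_i\log^3M_i}{M_i^2}\Big)\Big).
\]
The error is $O_\epsilon\big(1+\int_1^Q\Phi^-(t)^{-2+2\epsilon}\,dt/t\big)$. Let $k(M)$ be either of the decreasing functions $\kappa(M)$ and $M^{-2+2\epsilon}$. Then
\[
\int_1^\infty\big(k(\Phi^-)-k(\Phi^+)\big)\frac{dt}t\le\sum_i\ell_i\big(k(M_i)-k(M_{i+1})\big)\lesssim\int_{M_0}^\infty M^{1-\epsilon}|k'(M)|\,dM<\infty.
\]
So $\Phi^\pm$ may be replaced by $\Phi$ in both integrals. This proves (ii), with $2\epsilon$ in place of $\epsilon$.\qed

\section{Proofs of the corollaries and of Proposition \ref{sharp}}

\subsection{Proof of Corollary \ref{exact}}
By \eqref{theta}, $\Exact(\phi)$ consists of the $x\in D_\Phi$ with $\limsup\theta_n/\Phi(q_n)=1$. Put $\delta=1/(1+\Phi)$. Let $\Sigma^*$ be the series \eqref{series} with $\Psi$ replaced by $\Phi$ and $\gamma$ by $\delta$. Given a non-increasing function $\epsilon(t)$ with $4\delta\le\epsilon\le1$, define $\Psi$ by
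\[
1+\Psi=(1+\Phi)/(1+\epsilon).
\]
Then $\Psi$ is non-decreasing, $\gamma=\epsilon\delta$, and \eqref{hyp} holds.

If $\epsilon\equiv1$, then $\Exact(\phi)\subset D_\Phi\setminus D_\Psi$ and $\Sigma\le\Sigma^*$. If $\epsilon\to0$, then $D_\Phi\setminus D_\Psi\subset\Exact(\phi)$. In passing from $\Sigma^*$ to $\Sigma$, each $j_m$ drops by at most $1$. So the part of $\Sigma$ with $k+j=m$ is at least $\frac12\epsilon(2^m)$ times the same part of $\Sigma^*$. When $\Sigma^*=\infty$, we can therefore let $\epsilon$ tend to zero so slowly that $\Sigma=\infty$. By Theorem \ref{cf}, $\HH^f(\Exact(\phi))$ equals $0$ or $\HH^f(D(\phi))$ according as $\Sigma^*$ converges or diverges.

Now apply Theorem \ref{main} to the pair $(1/t,\phi)$. It shows that $\HH^f(D^c(\phi))$ equals $0$ or $\HH^f([0,1))$ according as $\Sigma^{**}$ converges or diverges, where $\Sigma^{**}$ is the series $\Sigma^*$ formed with $S\equiv1$. If $S\asymp1$, the two series are comparable, and the corollary follows.

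Suppose instead that $S\to0$. If $\lambda=0$, both sides of the asserted identity vanish, so let $\lambda>0$. By Theorem \ref{gauge}(i), $D(\phi)$ is Lebesgue null. Hence $\Sigma^{**}$ diverges for the dimension function $r\mapsto r$. As $f_\phi(r)\gtrsim r$, we get $\Sigma^*=\infty$, and so $\HH^f(\Exact(\phi))=\HH^f(D(\phi))$. Finally $f(r)/r\to\infty$, so $\HH^f(D^c(\phi))=\infty$.\qed

\subsection{Proof of Corollary \ref{examples}}
In (i) we have $S\asymp1$ and $\gamma(t)\asymp t^{-2\tau}$. For $f(r)=r^s$ with $0<s<1$, the series $\Sigma$ is comparable to $\sum_m4^{m(1-s(1+\tau))}$.

In (ii), put $U=\log\log Q$. Theorem \ref{gauge}(ii) gives $\log(1/S(Q))=\frac{12}{\pi^2}(\frac12U^2-U)+O(1)$. Taking $Q=r^{-1/2}$, we get $h\asymp f$. Now apply Theorem \ref{gauge}(i) and Corollary \ref{exact}.

In (iii), $\Phi$ is the constant $M=1/\delta-1$. Hence $\log h(r)/\log r=1-\frac12\kappa(M)+O_\epsilon(M^{-2+\epsilon})$ for small $r$, and Theorem \ref{gauge}(i) applies.\qed

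\subsection{Proof of Proposition \ref{sharp}}
Put $\Delta_i=2^{-i}/10$. Choose integers $N_i$ that increase very rapidly, with $\omega\le\Delta_i$ beyond $N_{i-1}^3$. Define $\Psi$ at large integers as follows.
\begin{itemize}
\item If $N_{i-1}^3<q\le N_i^{1/3}$, let $\Psi(q)$ be the least multiple of $q$ that is at least $\max(N_i,\Psi(q-1))$. Then $N_i\le\Psi(q)\le2N_i$.
\item If $N_i^{1/3}<q\le N_i^3$, let $\Psi(q)=2^iN_i+q^3/N_i^5$.
\end{itemize}
In both ranges let $\Phi=\Psi+\Delta_i$. Interpolate $t\psi(t)$ and $t\phi(t)$ linearly between integers. These functions are non-decreasing. Each grows by at most $1/(4q)$ from $q$ to $q+1$, because either $\Psi(q)\ge4q$, or $q$ and $q+1$ both lie in the second range. So $\psi$ and $\phi$ are admissible. Also $\gamma$ is non-increasing, and $S\asymp1$ because $\Phi(q)\ge q^{1/3}$.

Put $\Lambda_i=2^iN_i^2/\log^2N_i$, and define the concave dimension function
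\[
f(r)=r+\sum_i\Lambda_i\min(r,N_i^{-9/4}).
\]
Then $f_\phi\asymp f$ and $\HH^f(D(\phi))=\infty$. The pairs $(m,j)$ with $N_i^{1/4}\le2^m\le N_i^{1/3}$ and $j\le m/2$ all occur in $\Sigma$, and have $t_{m,j}\gtrsim1/\log^2N_i$. There are $\asymp\log^2N_i$ of them, so $\Sigma=\infty$.

Now suppose that $\Psi(q_n)\le\theta_n<\Phi(q_n)$, with $q_n$ in the first range. Since $q_n$ divides $\Psi(q_n)$, the number $b=\Psi(q_n)/\beta_n$ is an integer, and $b\le\alpha_{n+1}<b+\Delta_i/\beta_n$. Hence $a_{n+1}=b$ and $\alpha_{n+2}>\beta_n/\Delta_i$. As $q_{n+1}\le N_i^2$, this gives
\[
\theta_{n+1}>\Psi(q_n)/\Delta_i\ge10\cdot2^iN_i>\Phi(q_{n+1}).
\]
So, for $x\in D(\phi)\setminus D(\psi)$, the inequalities $\Psi(q_n)\le\theta_n<\Phi(q_n)$ must hold infinitely often with $q_n$ in the second range.

By \eqref{theta} and (P3), each such pair $(q_{n-1},q_n)=(q',q)$ confines $x$ to two intervals of length $r=8^{-i}N_i^{-2}/(qq')$. Here $r\ge N_i^{-9}$, so $f(r)\lesssim\Lambda_ir$ if the $N_i$ increase fast enough. The total cost is
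\[
\lesssim\sum_i\Lambda_i8^{-i}N_i^{-2}\log^2N_i=\sum_i4^{-i}<\infty.
\]
Therefore $\HH^f(D(\phi)\setminus D(\psi))=0$.\qed

\begin{thebibliography}{99}

\bibitem{BW} S. Baker and B. Ward, \emph{A quantitative framework for sets of exact approximation order by rational numbers}, preprint, 2025.

\bibitem{BBH} A. Bakhtawar, P. Bos and M. Hussain, \emph{The sets of Dirichlet non-improvable numbers vs well-approximable numbers}, arXiv:1806.00618.

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Sets of exact `logarithmic' order in the theory of Diophantine approximation}, Math. Ann. 321 (2001), 253--273.

\bibitem{BHS} P. Bos, M. Hussain and D. Simmons, \emph{The generalised Hausdorff measure of sets of Dirichlet non-improvable numbers}, arXiv:2010.14760.

\bibitem{Bu} Y. Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. 327 (2003), 171--190.

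\bibitem{BM} Y. Bugeaud and C. G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. 146 (2011), 177--193.

\bibitem{Fa} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) 49 (1994), 267--280.

\bibitem{He} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem{Hen} D. Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992), 336--358.

\bibitem{Hu} P. Humphries, \emph{Distributing points on the torus via modular inverses}, arXiv:2003.09955.

\bibitem{HKWW} M. Hussain, D. Kleinbock, N. Wadleigh and B.-W. Wang, \emph{Hausdorff measure of sets of Dirichlet non-improvable numbers}, Mathematika 64 (2018), 502--518.

\bibitem{Kh} A. Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

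\bibitem{KW} D. Kleinbock and N. Wadleigh, \emph{A zero-one law for improvements to Dirichlet's theorem}, Proc. Amer. Math. Soc. 146 (2018), 1833--1844.

\bibitem{OR} L. Olsen and D. L. Renfro, \emph{On the exact Hausdorff dimension of the set of Liouville numbers. II}, Manuscripta Math. 119 (2006), 217--224.

\bibitem{Si} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. 164 (2018), 413--459.

\bibitem{SY} A. Str\"ombergsson and S. Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, arXiv:2602.16258.

\end{thebibliography}

\end{document}
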